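\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assertion}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\as}{asdim}
\DeclareMathOperator{\tr}{trasdim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pr}{pr}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\sA{{\mathcal A}}
\def\sC{{\mathcal C}}
\def\sF{{\mathcal F}}
\def\sG{{\mathcal G}}
\def\sP{{\mathcal P}}
\def\sX{{\mathcal X}}
\def\sY{{\mathcal Y}}

\begin{document}

\title[Property C without FDC]{Asymptotic property C does not imply finite decomposition complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a graph of maximal degree $3$ that has asymptotic property C, and hence straight finite decomposition complexity, but does not have finite decomposition complexity, even in the weak sense. This answers a question of Dranishnikov and Zarichnyi. The graph has transfinite asymptotic dimension $\omega+1$, and we prove that no smaller value is possible.
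\end{abstract}

\maketitle

\section{Introduction}

Gromov's asymptotic dimension~\cite{Gr} owes much of its prominence to Yu's work on the Novikov conjecture~\cite{Yu1}. It is infinite for many natural groups, and several weaker conditions were designed to cover them. Among these are Yu's property A~\cite{Yu2}, Dranishnikov's asymptotic property C~\cite{Dr}, and the finite decomposition complexity (FDC) of Guentner, Tessera and Yu~\cite{GTY1},\cite{GTY2}.

The last two conditions both involve a sequence of scales, but they quantify over it differently. In property C the whole sequence is known in advance. In FDC the scales are named by an opponent, who inspects each decomposition before naming the next scale. To compare the two, Dranishnikov and Zarichnyi~\cite{DZ} introduced straight finite decomposition complexity (sFDC), the version of FDC in which the opponent commits to all the scales at the start. They proved that
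$$
\text{FDC}\ \Rightarrow\ \text{sFDC}\ \Rightarrow\ \text{property A},
\qquad
\text{asymptotic property C}\ \Rightarrow\ \text{sFDC},
$$
and left open whether the first two arrows can be reversed.

Later the second arrow was extended to weaker hypotheses~\cite{RR},\cite{Da}, and sFDC was shown not to depend on the number of disjoint families allowed at each step~\cite{DV}. Recently Deng and Tian~\cite{DT} proved that the first Grigorchuk group, which has property A, does not have FDC. So at least one of the first two arrows is strict, but their theorem does not say which.

We show that the first arrow is strict, and we find the exact point at which the game and its straight version separate. The point is measured by Radul's transfinite asymptotic dimension $\tr$, which is an ordinal precisely for the spaces with asymptotic property C~\cite{Ra}.

\begin{thm}\label{main}
{\rm(a)} There is a connected graph $X$ of maximal degree $3$ with $\tr X=\omega+1$ that does not have weak FDC. In particular, $X$ has asymptotic property C and sFDC, but not FDC. If $f$ is any function with $f(r)/r^n\to\infty$ for every $n$, then $X$ can be chosen so that, for all large $r$, every ball of radius $r$ has at most $f(r)$ vertices.

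{\rm(b)} Every metric space $Y$ with $\tr Y\le\omega$ has FDC.
\end{thm}

By (b), the ordinal in (a) is the least possible. The growth bound is also optimal, because graphs of polynomial growth have finite asymptotic dimension~\cite[Corollary 9.2]{BB}. In classical dimension theory the game version of Haver's property C characterizes the countable dimensional compacta~\cite[Section 5]{DZ}, and Pol's compactum~\cite{Po} separates it from property C. The graph $X$ plays the same role in coarse geometry. We do not obtain a finitely generated group with these properties.

The graph is built in Section~3 from iterated products whose factors live on disjoint ranges of scales. At any given scale only one factor matters. A player who knows this scale in advance can cut that factor, and this gives property C (Section~4). A player who does not know it has to deal with all the factors at once. In Section~5 we show by a cohomological argument that this is impossible. Part (b) is proved in Section~6.

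Section~5 shares two ideas with~\cite{DT}. A vanishing statement for cohomology with supports is carried along decompositions, in the spirit of the Mayer--Vietoris arguments of~\cite{GTY1}. Vanishing in lower degrees is then used to extend classes from a graph to a product of graphs. In~\cite{DT} the supports are controlled uniformly, by means of a quasi-isometry $G\simeq G\times G$. Our graph has no such self-similarity. We let the supports spread over entire factors instead, and we make up for the loss by choosing the factors one after another along a suitable filter.

\section{Preliminaries}

A family of subsets of a metric space is {\em $R$-disjoint} if any two points in distinct members are at distance greater than $R$. An {\em $R$-chain} is a finite sequence of points with consecutive distances at most $R$. The classes of points of a set $U$ that can be joined by $R$-chains in $U$ are the {\em $R$-components} of $U$. They form an $R$-disjoint family. The {\em mesh} of a family of metric spaces is the supremum of the diameters of its members, and the family is {\em bounded} if its mesh is finite.

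A metric family $\sX$ is {\em $(k,R)$-decomposable} over a family $\sY$ if every member of $\sX$ is the union of $k$ $R$-disjoint families of members of $\sY$. For $k=2$ we say {\em $R$-decomposable}.

\begin{defin}[\cite{GTY1},\cite{DZ}]
Put $\sY_0=\sX$. In round $i$ of the decomposition game, the challenger names $R_i>0$ and the defender produces a family $\sY_i$ over which $\sY_{i-1}$ is $R_i$-decomposable. The defender wins if some $\sY_i$ is bounded. The family $\sX$ has {\em FDC} if the defender has a winning strategy. It has {\em sFDC} if the defender can win against every sequence $R_1<R_2<\dots$ announced in advance. A space $Y$ is identified with the family $\{Y\}$.
\end{defin}

\begin{defin}[\cite{GTY1}]\label{weak}
The families with {\em weak FDC} form the smallest class that contains the bounded families and has the following property. If, for some $k$ and every $R$, a family $\sX$ is $(k,R)$-decomposable over a family in the class, then $\sX$ is in the class.
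\end{defin}

FDC implies weak FDC~\cite[Section 2]{GTY1}. We write $\as\sX\le n$ if for every $R$ the family $\sX$ is $(n+1,R)$-decomposable over a bounded family.

\begin{defin}[\cite{Dr}]
A space $Y$ has {\em asymptotic property C} if, given $R_1<R_2<\dots$, one can cover $Y$ by finitely many bounded families $\mathcal U_1,\dots,\mathcal U_n$, where $\mathcal U_i$ is $R_i$-disjoint.
\end{defin}

All we need to know about $\tr$ is the following criterion~\cite[Proposition 2.1]{WZ}, which the reader may take as a definition.

\begin{prop}\label{criterion}
Let $l\ge0$ be an integer. Then $\tr Y\le\omega+l$ if and only if for every $R$ there is $n$ such that, for every $S$, the space $Y$ is covered by $l+1$ bounded $R$-disjoint families together with $n$ bounded $S$-disjoint families.
\end{prop}

Such a space has asymptotic property C: take $R=R_{l+1}$ and $S=R_{l+1+n}$.

Graphs are connected and carry the path metric with edges of length $1$. We write $|\Gamma|$ for the number of vertices of $\Gamma$, and $\lambda\Gamma$ for the graph obtained by subdividing each edge into $\lambda$ edges. Products carry the maximum metric, and a product of graphs is regarded as a cube complex.

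\section{The graph}

The {\em resolution} of a finite graph is obtained by replacing each vertex of degree $d$ by a path with $d$ vertices, and attaching one of the $d$ incident edges to each of them. It has maximal degree at most $3$ and has a vertex of degree at most $2$. Collapsing the new paths maps it onto the original graph.

Fix integers $2\le\Lambda_1<\Lambda_2<\dots$. Their values matter only for the growth estimate.

\begin{defin}\label{graphs}
Let $I_1,I_2,\dots$ be the smallest sets satisfying the two rules below. Each $t\in I_p$ comes with an integer $\lambda(t)$, its {\em scale}, and a finite graph $\Gamma_t$.
\begin{enumerate}
\item If $\lambda\ge\Lambda_p$, then $t=(\lambda)$ belongs to $I_p$. Here $\lambda(t)=\lambda$ and $\Gamma_t$ is a path of length $\lambda$.
\item If $\lambda\ge\Lambda_p$ and $t_1,\dots,t_p\in I_{p+1}$ satisfy
\begin{equation}\label{separation}
\lambda(t_{i+1})>|\Gamma_{t_i}|,\qquad 1\le i<p,
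\end{equation}
then $t=(\lambda;t_1,\dots,t_p)$ belongs to $I_p$. Here $\lambda(t)=\lambda$, and $\Gamma_t$ is the resolution of the $1$-skeleton of
$$Z_t=\lambda\Gamma_{t_1}\times\dots\times\lambda\Gamma_{t_p}.$$
\end{enumerate}
\end{defin}

Each $\Gamma_t$ has maximal degree at most $3$, and $|\Gamma_t|>\diam\Gamma_t\ge\lambda(t)$. In particular, \eqref{separation} implies $\lambda(t_1)<\dots<\lambda(t_p)$.

In case (2), let $q_t\colon\Gamma_t\to Z_t$ be the collapsing map. Its image is the $1$-skeleton of $Z_t$, and its nonempty fibers are points or paths with at most $3p$ vertices. It is $1$-Lipschitz, and it is a quasi-isometry with constants that depend only on $p$. It is essential that these constants do not depend on $\lambda$.

The set $I_1$ is countable. Enumerate the graphs $\Gamma_t$, $t\in I_1$, as $\Gamma^1,\Gamma^2,\dots$. Take a ray with vertices $v_1,v_2,\dots$, and join $v_k$ by a path of length $k$ to a vertex of $\Gamma^k$ of degree at most $2$. The result is the graph $X$. It has maximal degree $3$ and contains every $\Gamma^k$ isometrically. As a metric space, $X$ will mean its set of vertices.

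\begin{prop}\label{growth}
Suppose that $f(r)/r^n\to\infty$ for every $n$. If the numbers $\Lambda_p$ increase fast enough, then for all large $r$ every $r$-ball of $X$ has at most $f(r)$ vertices.
\end{prop}

\begin{proof}
It suffices to treat integer radii. Let $\beta_p(r)$ be the largest number of vertices in an $r$-ball of a graph $\Gamma_t$ with $t\in I_p$.

Let $s\in I_{p+1}$ and $\lambda\ge2$. An $r$-ball in $\lambda\Gamma_s$ is contained in the union of at most $3\beta_{p+1}(r)$ subdivided edges, and it has at most $4r+3$ vertices in each of them. If $2r<\lambda$, it has at most $3r+1$ vertices in all. The properties of $q_t$ now give
$$
\beta_p(r)\le3p\,\bigl(21r\beta_{p+1}(r)\bigr)^p\quad\text{for all }r\ge1,
$$
and $\beta_p(r)\le3p(4r)^p$ if $2r<\Lambda_p$.

An $r$-ball in $X$ has at most $(2r+1)(2r+2+\beta_1(r))$ vertices. Hence there are polynomials $Q_p$, independent of the numbers $\Lambda_i$, such that this ball has at most $Q_p(r)$ vertices whenever $2r<\Lambda_p$. Choose $\Lambda_p$ so that $Q_{p+1}(r)\le f(r)$ for all $r\ge\Lambda_p/2$. For large $r$ there is $p$ with $\Lambda_p\le2r<\Lambda_{p+1}$, and the claim follows.
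\end{proof}

\section{Asymptotic property C}

In this section graphs and their products are identified with their vertex sets.

\begin{thm}\label{C}
$\tr X\le\omega+1$.
\end{thm}

We need two lemmas. A graph is {\em $L$-sparse} if it has the form $\lambda\Theta$, where $\lambda\ge L$ and $\Theta$ is a finite graph of maximal degree at most $3$. The vertices of $\Theta$ are its {\em nodes}. A {\em $C$-map} is a $1$-Lipschitz map whose fibers have at most $C$ points.

The first lemma says that at a given scale $L$ all the factors but one are either small or sparse.

\begin{lem}\label{structure}
For all integers $p\ge1$ and $e\ge0$ there is $m=m(p,e)$ with the following property. For all integers $\mu,L\ge1$ there is $C$ such that, for every $t\in I_p$, the graph $\mu\Gamma_t$ admits a $C$-map to a product
$$\Theta_0\times\Theta_1\times\dots\times\Theta_m,$$
where $\Theta_0$ is $2^e\mu$-sparse and $\Theta_1,\dots,\Theta_m$ are $L$-sparse.
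\end{lem}

\begin{proof}
Missing factors can always be supplied by constant maps. If $t=(\lambda;t_1,\dots,t_p)$, then subdividing $q_t$ gives a $3p\mu$-map
\begin{equation}\label{step}
\mu\Gamma_t\to\mu\lambda\Gamma_{t_1}\times\dots\times\mu\lambda\Gamma_{t_p}.
\end{equation}
Consequently, for all $p$ and $\mu$:
\begin{enumerate}
\item[$(*)$] if $t\in I_p$ and $\lambda(t)\ge L$, then $\mu\Gamma_t$ admits a $3p\mu$-map to a product of $p$ $L$-sparse graphs.
\end{enumerate}
This also holds when $\Gamma_t$ is a path given by rule (1).

We argue by induction on $e$. For $e=0$ take $m=0$ and $\Theta_0=\mu\Gamma_t$. Let $e\ge1$, and put
$$m(p,e)=p(p+1)+m(p+1,e-1).$$
If $\lambda(t)\ge L$, use $(*)$. If $t=(\lambda)$ with $\lambda<L$, use a constant map.

In the remaining case $t=(\lambda;t_1,\dots,t_p)$ with $2\le\lambda<L$. Let $i_0$ be the largest index with $\lambda(t_{i_0})<L$, or $i_0=0$ if there is none. We treat the factors in \eqref{step} separately.

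For $i<i_0$ we have $|\Gamma_{t_i}|<L$ by \eqref{separation}. So $\mu\lambda\Gamma_{t_i}$ has at most $2\mu L^2$ vertices, and we drop this factor. For $i>i_0$ we apply $(*)$ to $\mu\lambda\Gamma_{t_i}$ and get $p+1$ $L$-sparse factors. For $i=i_0$ we apply the induction hypothesis with $p+1$, $e-1$ and $\mu\lambda$. It gives $m(p+1,e-1)$ $L$-sparse factors and one factor that is $2^{e-1}\mu\lambda$-sparse, hence $2^e\mu$-sparse.

Since $\lambda<L$, the fibers of the composite map are bounded in terms of $p,e,\mu,L$.
\end{proof}

The second lemma uses staggered walls, a device that goes back to Yamauchi's proof of property C for $\bigoplus\Z$~\cite{Ya}. On a sparse graph, let $h$ denote the distance to the set of nodes.

\begin{ass}\label{bands}
Let $\nu\ge1$ be an integer and let $\Theta$ be $6\nu$-sparse.
\begin{enumerate}
\item If $J$ consists of at most $\nu$ consecutive integers, then each $\nu$-component of $h^{-1}(J)$ has at most $6\nu$ points.
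\item $\Theta$ can be partitioned into two sets whose $\nu$-components have at most $6\nu$ points.
\end{enumerate}
\end{ass}

\begin{proof}
If $\min J\le\nu$, then $h^{-1}(J)$ lies in the balls of radius $2\nu-1$ around the nodes. These balls are $\nu$-disjoint and have at most $6\nu$ points each. If $\min J>\nu$, then a $\nu$-chain in $h^{-1}(J)$ stays in one subdivided edge, which contains at most $2\nu$ points of $h^{-1}(J)$. This proves (1).

For (2), partition $\Theta$ by the parity of $\lfloor h/\nu\rfloor$. This integer is constant along a $\nu$-chain in either part, so (1) applies.
\end{proof}

\begin{lem}\label{stagger}
For all integers $S\ge R\ge1$ and $m\ge1$ there are $L$ and $D$ with the following property. If $\Theta_0$ is $6R$-sparse and $\Theta_1,\dots,\Theta_m$ are $L$-sparse, then $\Theta_0\times\dots\times\Theta_m$ is the union of two sets whose $R$-components have at most $D$ points and $m2^{m-1}$ sets whose $S$-components have at most $D$ points.
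\end{lem}

\begin{proof}
Partition $\Theta_0=P_0\cup P_1$ by Assertion~\ref{bands}(2) with $\nu=R$, and call the $R$-components of $P_0$ and $P_1$ {\em cells}. A cell is within distance $S$ of fewer than $M=18R\cdot2^S$ other cells. So there is a function $\chi\colon\Theta_0\to\{0,\dots,M-1\}$ that is constant on each cell and takes different values on distinct cells at distance at most $S$.

Put $\nu=2SM$, $L=6\nu$ and $D=6R(6\nu)^m$. For a point $x=(x_0,\dots,x_m)$ of the product and $1\le i\le m$, let $b_i(x)=\lfloor h(x_i)/S\rfloor$. This integer changes by at most $1$ at each step of an $S$-chain. Define
$$
W_i=\{x\mid b_i(x)\equiv2\chi(x_0)\ \mathrm{mod}\ 2M\},
$$
$$
U_\varepsilon=\{x\mid x_0\in P_\varepsilon\}\setminus(W_1\cup\dots\cup W_m),\qquad\varepsilon=0,1.
$$

Along an $R$-chain in $U_\varepsilon$ the point $x_0$ stays in one cell, so $\chi(x_0)$ is constant. Each $b_i$ then avoids a fixed residue modulo $2M$. Hence $h(x_i)$ stays among $\nu$ consecutive integers. By Assertion~\ref{bands}(1), the $R$-components of $U_\varepsilon$ have at most $D$ points.

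Along an $S$-chain in $W_i$ the integer $b_i$ is even, and therefore constant. Then $\chi(x_0)$ is constant too, so $x_0$ stays in one cell. Also $x_i$ stays in a set of at most $6\nu$ points. Partition each of the other $m-1$ factors by Assertion~\ref{bands}(2). This divides $W_i$ into $2^{m-1}$ sets whose $S$-components have at most $D$ points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Given an integer $R\ge1$, choose $e$ with $2^e\ge6R$ and let $m=m(1,e)$. Given an integer $S\ge R$, take $L$ and $D$ from Lemma~\ref{stagger}. Then take $C$ from Lemma~\ref{structure} with $p=\mu=1$.

Pull the sets of Lemma~\ref{stagger} back to the graphs $\Gamma^k$. Each $\Gamma^k$ becomes the union of two sets whose $R$-components have at most $CD$ points and $m2^{m-1}$ sets whose $S$-components have at most $CD$ points. All these components have diameter at most $SCD$.

The graphs $\Gamma^k$ with $k>S$ are $S$-disjoint in $X$. So their union is covered by two bounded $R$-disjoint families and $m2^{m-1}$ bounded $S$-disjoint families. The rest of $X$ consists of a finite set and a tree. Trees have asymptotic dimension at most $1$, so three more bounded $S$-disjoint families cover the rest. The number $n=m2^{m-1}+3$ depends only on $R$, and Proposition~\ref{criterion} applies.
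\end{proof}

\section{Game theoretic decomposition complexity}

\begin{thm}\label{noFDC}
The graph $X$ does not have weak FDC.
\end{thm}

We shall define a class of {\em negligible} metric families. It contains the bounded families and has the closure property of Definition~\ref{weak}, but it does not contain $\{X\}$. The classical model is the homological negligibility of finite dimensional closed subsets of the Hilbert cube~\cite{Kr}. In this section graphs and cube complexes are topological spaces.

\medskip
{\bf Filters.} All filters are proper. We say that {\em almost all} indices have a property if the set of indices that have it belongs to the filter. For tuples $(t_1,\dots,t_n)$ the phrase is read from left to right: for almost all $t_1$, for almost all $t_2$, and so on. Thus the set of good values of $t_i$ may depend on $t_1,\dots,t_{i-1}$. This defines a filter on the set of tuples.

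\begin{lem}\label{filters}
There are filters $\sF_p$ on $I_p$, $p\ge1$, such that:
\begin{enumerate}
\item for every $n$, almost all $t\in I_p$ satisfy $\lambda(t)\ge n$;
\item a set $E\subset I_p$ belongs to $\sF_p$ if and only if for all large $\lambda$, for almost all $(t_1,\dots,t_p)\in I_{p+1}^p$, we have $(\lambda;t_1,\dots,t_p)\in E$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\sF=(\sF_p)$ be any sequence of filters satisfying (1). Let $(\Phi\sF)_p$ be the collection of sets $E\subset I_p$ that satisfy the condition in (2). By (1), almost all tuples satisfy \eqref{separation}, so $I_p\in(\Phi\sF)_p$. It follows that $\Phi\sF$ is again a sequence of filters satisfying (1). The operation $\Phi$ preserves termwise inclusion.

Consider the sequences that satisfy (1) and $\sF\subset\Phi\sF$. The filters generated by the sets in (1) form such a sequence, and so does the union of any chain of such sequences. By Zorn's lemma there is a maximal one, $\sF$. Since $\Phi\sF\subset\Phi\Phi\sF$, maximality gives $\sF=\Phi\sF$.
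\end{proof}

A {\em system} is an indexed family $\sA=(A_t)$ of nonempty compact metric spaces, together with a filter on the index set. The product $\sA\otimes\sA'$ is the family $(A_t\times A'_{t'})$ with the filter on pairs described above. We write $\sA^n$ for the $n$-fold product, and $\sA^0$ is a point. Let $\sG_p$ be the system $(\Gamma_t)_{t\in I_p}$ with the filter $\sF_p$.

\medskip
{\bf Acyclic systems.} Let $H^*_c$ denote sheaf cohomology with compact supports and coefficients $\Z/2$, on locally compact Hausdorff spaces. We use the following standard facts~\cite[Chapter II]{Br}.
\begin{enumerate}
\item[(H1)] An open inclusion $U\subset V$ induces a map $H_c^*(U)\to H_c^*(V)$, which is part of an exact sequence
$$H^n_c(U)\to H^n_c(V)\to H^n_c(V\setminus U)\to H_c^{n+1}(U).$$
\item[(H2)] $H^*_c$ takes topological sums to direct sums and satisfies the K\"unneth formula. In particular $H_c^n(V\times\R^k)=H_c^{n-k}(V)$, and the inclusion $V\times(-1,1)^k\subset V\times\R^k$ induces an isomorphism.
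\item[(H3)] A proper surjection whose fibers are points or arcs induces an isomorphism on $H^*_c$ (Vietoris--Begle).
\end{enumerate}
All these maps are natural with respect to passing to open subsets.

Let $\sY$ be a metric family and $c\ge1$. We write $V\prec_c\sY$ if $V$ is empty or there is a map $\varphi$ from $V$ to a member of $\sY$ with
$$d(x,y)/c-c\le d(\varphi(x),\varphi(y))\le c\,d(x,y)+c.$$
This relation passes to subsets. It also passes to bounded neighborhoods and to quasi-isometric images of $V$, with a new constant that depends only on $c$ and on the constants of the operation.

The {\em shadow} of an open set $V\subset A\times B$ along $A$ is the open set
$$\widehat V=A\times\pr_B(V).$$
It lies in the closed $(\diam A)$-neighborhood of $V$.

\begin{defin}\label{acyclic}
A system $\sA=(A_t)$ is {\em $j$-acyclic for $\sY$} if, for every $c\ge1$, almost all $t$ have the following property. For every compact metric space $B$ and every open set $V\subset A_t\times B$ with $V\prec_c\sY$, the map $H^i_c(V)\to H^i_c(\widehat V)$ is zero for all $i\le j$.
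\end{defin}

Every system is $(-1)$-acyclic. If $\sA$ is $j$-acyclic for $\sY$, then so is $\sA\otimes\sA'$ for any system $\sA'$, since the shadow along $A_t\times A'_{t'}$ contains the shadow along $A_t$.

Let $K$ be a locally finite cube complex of finite dimension. A family $V=(V_\sigma)$ of open subsets of $A\times B$, indexed by the closed cubes of $K$, is {\em monotone} if $V_\tau\subset V_\sigma$ whenever $\tau\subset\sigma$. Write $\sigma^\circ$ for the open cell of $\sigma$, and put
$$
\Omega_s(V)=\bigcup_{\dim\sigma\ge s}V_\sigma\times\sigma^\circ\ \subset\ A\times B\times K.
$$
These sets are open, by monotonicity. The shadows along $A$ form a monotone family $\widehat V=(\widehat V_\sigma)$.

\begin{lem}\label{cells}
Let $j\ge-1$, let $\sA$ be $j$-acyclic for $\sY$, and let $c\ge1$. Then almost all spaces $A$ of the system $\sA^{j+1}$ have the following property. For all $B$ and $K$, and for every monotone family $V$ in $A\times B$ with all $V_\sigma\prec_c\sY$, the map
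$$H^n_c(\Omega_s(V))\to H^n_c(\Omega_s(\widehat V))$$
is zero whenever $n\le s+j$.
\end{lem}

\begin{proof}
By (H1) and (H2), every monotone family gives a natural exact sequence
\begin{equation}\label{strata}
H^n_c(\Omega_{s+1}(V))\to H^n_c(\Omega_s(V))\to\bigoplus_{\dim\sigma=s}H_c^{n-s}(V_\sigma).
\end{equation}
Descending induction on $s$ shows that $H^n_c(\Omega_s(V))=0$ for $n<s$.

Write $A=A_{t_1}\times\dots\times A_{t_{j+1}}$, and let $V^i_\sigma$ be the shadow of $V_\sigma$ along the first $i$ factors. Thus $V^0=V$ and $V^{j+1}=\widehat V$. We have $V^{i-1}_\sigma\prec_{c_i}\sY$, where $c_i$ depends only on $c$ and $t_1,\dots,t_{i-1}$. Also $V^i_\sigma$ is the shadow of $V_\sigma^{i-1}$ along $A_{t_i}$.

Apply Definition~\ref{acyclic} with the constant $c_i$, taking all the other factors as part of $B$. For almost all $(t_1,\dots,t_{j+1})$, and then for all $B$, $K$ and $V$, each inclusion $V_\sigma^{i-1}\subset V^i_\sigma$ induces zero on $H_c^*$ in degrees at most $j$.

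Let $n\le s+j$. By \eqref{strata}, the image of $H^n_c(\Omega_{s+i-1}(V^{i-1}))$ in $H^n_c(\Omega_{s+i-1}(V^i))$ is contained in the image of $H_c^n(\Omega_{s+i}(V^i))$. After $j+1$ steps, the image of $H^n_c(\Omega_s(V))$ in $H^n_c(\Omega_s(\widehat V))$ comes from $H^n_c(\Omega_{s+j+1}(\widehat V))$. This group is zero.
\end{proof}

We use this lemma twice. The first application is to decompositions.

\begin{lem}\label{decomposition}
Let $j\ge0$ and $k\ge1$. Suppose that, for every $R$, the family $\sY$ is $(k,R)$-decomposable over a family $\sY_R$ for which $\sA$ is $(j+2k)$-acyclic. Then $\sA^{j+2k+1}$ is $j$-acyclic for $\sY$.
\end{lem}

\begin{proof}
Fix $c$ and put $R=3c$. Let $A$ be a space of $\sA^{j+2k+1}$, and let $O\subset A\times B$ be open with $O\prec_c\sY$. Pulling back a decomposition, we partly or wholly cover $O$ by each of $k$ $2$-disjoint families $\sP_1,\dots,\sP_k$ of nonempty subsets $P\prec_c\sY_R$, whose union is all of $O$. These families are finite because $O$ is totally bounded.

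Choose distinct unit vectors $v_P\in\R^2$ for $P\in\sP_i$, and define a continuous map
$$
g_i\colon O\to\R^2,\qquad g_i(x)=\sum_{P\in\sP_i}\max\{0,1-d(x,P)\}\,v_P.
$$
At each point at most one summand is nonzero. Hence there is $\varepsilon>0$ such that, for all $i$ and $P\in\sP_i$, the inequality $\|g_i(x)-v_P\|_\infty<\varepsilon$ implies $d(x,P)<1$.

Let $g=(3/\varepsilon)(g_1,\dots,g_k)\colon O\to\R^{2k}$. Give $K=\R^{2k}$ its standard structure of unit cubes, and put
$$V_\sigma=\{x\in O\mid d(g(x),\sigma)<1\},$$
where the distance is taken in the maximum norm. This is a monotone family.

Suppose that $V_\sigma$ contains a point $x$. Then $x\in P$ for some $i$ and $P\in\sP_i$, and $g_i(x)=v_P$. Every $x'\in V_\sigma$ satisfies $\|g(x')-g(x)\|_\infty<3$, so $d(x',P)<1$. Thus $V_\sigma\prec_{c'}\sY_R$, where $c'$ depends only on $c$.

Take $A$ as in Lemma~\ref{cells} for $\sY_R$, $j+2k$ and $c'$. This choice does not depend on $B$ or $O$. Then $\Omega_0(V)\subset\Omega_0(\widehat V)$ induces zero on $H_c^{i+2k}$ for $i\le j$. There are open inclusions
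$$
O'=\{(x,y)\in O\times\R^{2k}\mid\|y-g(x)\|_\infty<1\}\subset\Omega_0(V)\subset\Omega_0(\widehat V)\subset\widehat O\times\R^{2k}.
$$
So $O'\subset\widehat O\times\R^{2k}$ induces zero on $H^{i+2k}_c$.

The homeomorphism $(x,y)\mapsto(x,y-g(x))$ of $O\times\R^{2k}$ carries $O'$ onto $O\times(-1,1)^{2k}$. By (H2), the inclusion $O'\subset O\times\R^{2k}$ induces an isomorphism. Therefore $O\times\R^{2k}\subset\widehat O\times\R^{2k}$ induces zero on $H^{i+2k}_c$. This means that $O\subset\widehat O$ induces zero on $H^i_c$.
\end{proof}

The second application passes from the complex $Z_t$ to the graph $\Gamma_t$.

\begin{lem}\label{extension}
Let $j\ge0$ and $p\ge1$. Suppose that $\sA$ is $(j-1)$-acyclic for $\sY$ and that $\sG_{p+1}^p$ is $j$-acyclic for $\sY$. Then $\sA^j\otimes\sG_p$ is $j$-acyclic for $\sY$.
\end{lem}

\begin{proof}
Fix $c$. Let $A$ be a space of $\sA^j$ and let $t=(\lambda;t_1,\dots,t_p)\in I_p$. Let $O\subset A\times B\times\Gamma_t$ be open with $O\prec_c\sY$, and put $U=\pr_B(O)$. We write $q$ both for $q_t$ and for its product with the identity of $A\times B$.

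For a closed cube $\sigma$ of $K=Z_t$, let
$$
V_\sigma=\pr_{A\times B}\bigl(O\cap(A\times B\times q^{-1}(\sigma))\bigr).
$$
This is a monotone family of open subsets of $A\times B$. The diameter of $q^{-1}(\sigma)\subset\Gamma_t$ is bounded in terms of $p$. Hence $V_\sigma\prec_{c_1}\sY$, where $c_1$ depends only on $c$ and $p$.

We now choose $A$ and then $t$. Take $A$ as in Lemma~\ref{cells} for $j-1$ and $c_1$. Then, whatever $t$, $B$ and $O$ are,
\begin{equation}\label{first}
H_c^{i+1}(\Omega_2(V))\to H_c^{i+1}(\Omega_2(\widehat V))\quad\text{is zero for }i\le j.
\end{equation}

The set $\Omega_0(\widehat V)$ lies in the closed $(\diam A+1)$-neighborhood of $q(O)$. So $\Omega_0(\widehat V)\prec_{c_2}\sY$, where $c_2$ depends only on $c$, $p$ and $A$. The space $Z_t$ is $\Gamma_{t_1}\times\dots\times\Gamma_{t_p}$ with the metric multiplied by $\lambda$. Apply the acyclicity of $\sG^p_{p+1}$ with the constant $\lambda c_2$, and with $A\times B$ in place of $B$. For every $\lambda\ge\Lambda_p$, for almost all $(t_1,\dots,t_p)$, and then for all $B$ and $O$, we obtain that
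\begin{equation}\label{second}
H^i_c(\Omega_0(\widehat V))\to H^i_c(A\times U\times Z_t)\quad\text{is zero for }i\le j.
\end{equation}
By Lemma~\ref{filters}(2), this holds for almost all $t\in I_p$. Take such a $t$.

Let $F=\Omega_0(V)\setminus\Omega_2(V)$ and $F'=\Omega_0(\widehat V)\setminus\Omega_2(\widehat V)$. These are the parts of the two sets that lie over the $1$-skeleton $Z_t^{(1)}$. There are open inclusions
$$O\subset q^{-1}(F)\subset q^{-1}(F')\subset A\times U\times\Gamma_t.$$
The last set is the shadow of $O$ along $A\times\Gamma_t$. By (H3), it is enough to prove that the composition
$$H^i_c(F)\to H^i_c(F')\to H^i_c(A\times U\times Z_t^{(1)})$$
is zero for $i\le j$.

Let $\xi\in H^i_c(F)$, and let $\xi'\in H^i_c(F')$ be its image. By \eqref{first}, the coboundary of $\xi'$ in $H^{i+1}_c(\Omega_2(\widehat V))$ is zero. By (H1), $\xi'$ is the restriction of a class $\eta\in H^i_c(\Omega_0(\widehat V))$. By \eqref{second}, the image of $\eta$ in $H^i_c(A\times U\times Z_t)$ is zero. The restriction of this image to $A\times U\times Z_t^{(1)}$ is the image of $\xi'$, which is therefore zero.
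\end{proof}

{\bf Negligible families.} A metric family $\sY$ is {\em negligible} if, for every $j\ge0$, the system $\sG_{p+1}^p$ is $j$-acyclic for $\sY$ for infinitely many $p$.

The values of $p$ in this definition may depend on $\sY$. The next proposition removes that dependence. Put $\ell_0=1$ and $\ell_j=j\ell_{j-1}+1$.

\begin{prop}\label{uniform}
If $\sY$ is negligible, then $\sG_p^{\ell_j}$ is $j$-acyclic for $\sY$ for all $j\ge0$ and all $p\ge\ell_j$.
\end{prop}

\begin{proof}
We argue by induction on $j$. Let $p\ge\ell_j$. If $j\ge1$, the system $\sA=\sG_p^{\ell_{j-1}}$ is $(j-1)$-acyclic by the induction hypothesis. If $j=0$, let $\sA$ be a point. In both cases $\sA^j\otimes\sG_p=\sG_p^{\ell_j}$. Therefore
$$
\sG_{p+1}^{\ell_j}\text{ is $j$-acyclic}\ \Rightarrow\ \sG_{p+1}^{p}\text{ is $j$-acyclic}\ \Rightarrow\ \sG_p^{\ell_j}\text{ is $j$-acyclic}.
$$
The first implication holds because $p\ge\ell_j$, and the second is Lemma~\ref{extension}. The middle statement holds for arbitrarily large $p$. By descending induction on $p$, the last statement holds for every $p\ge\ell_j$.
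\end{proof}

\begin{prop}\label{negligible}
Every family with weak FDC is negligible.
\end{prop}

\begin{proof}
First let $\sY$ be bounded. Fix $c$ and $p>j$. The sets $V\prec_c\sY$ have diameters bounded by a constant $D$. By Lemma~\ref{filters}(1), for almost all $(t_1,\dots,t_p)\in I^p_{p+1}$ each $\Gamma_{t_i}$ has diameter greater than $D$.

Let $V\subset\Gamma_{t_1}\times\dots\times\Gamma_{t_p}\times B$ be open with $V\prec_c\sY$. Its projection $U_i$ to $\Gamma_{t_i}$ is a proper open subset of a connected space, so $H^0_c(U_i)=0$. By the K\"unneth formula, the set $U_1\times\dots\times U_p\times\pr_B(V)$ has $H^n_c=0$ for $n<p$. This set lies between $V$ and $\widehat V$. So $\sG^p_{p+1}$ is $j$-acyclic for $\sY$, and $\sY$ is negligible.

Now suppose that, for some $k$ and every $R$, the family $\sY$ is $(k,R)$-decomposable over a negligible family $\sY_R$. Given $j$, put $i=j+2k$ and let $p\ge(i+1)\ell_i$. By Proposition~\ref{uniform}, the single system $\sG_{p+1}^{\ell_i}$ is $i$-acyclic for all the families $\sY_R$. By Lemma~\ref{decomposition}, the system $\sG_{p+1}^{(i+1)\ell_i}$ is $j$-acyclic for $\sY$. Hence so is $\sG_{p+1}^p$, and $\sY$ is negligible.
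\end{proof}

\begin{proof}[Proof of Theorem~\ref{noFDC}]
Suppose that $X$ has weak FDC. By Propositions~\ref{negligible} and~\ref{uniform}, the system $\sG_1$ is $0$-acyclic for $\{X\}$. For every $t\in I_1$, sending a point to a nearest vertex shows that $\Gamma_t\prec_1\{X\}$. In Definition~\ref{acyclic}, take $c=1$, let $B$ be a point, and let $V=\Gamma_t$. We find that the identity of $H^0_c(\Gamma_t)=\Z/2$ is zero for almost all $t$. This is a contradiction.
\end{proof}

The proof gives the challenger a strategy. As long as the current family is not negligible, he can name a scale at which it is not decomposable over any negligible family.

\section{Spaces of transfinite asymptotic dimension $\omega$}

The following lemma is modeled on the use of trees in the theory of finite asymptotic dimension; see~\cite{DZ0} and~\cite[Section 4]{GTY2}.

\begin{lem}\label{laminar}
Let $\sX$ be a metric family, let $R>0$, and let $n\ge1$. Suppose that for every $S$ there is $D$ such that each $Y\in\sX$ can be written as $U\cup W$, where the $R$-components of $U$ have diameter at most $D$, and $W$ is covered by $n$ $S$-disjoint families of mesh at most $D$. Then $\sX$ is $R$-decomposable over a family $\sY$ with $\as\sY\le n-1$.
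\end{lem}

\begin{proof}
Fix $Y\in\sX$. An {\em edge} is a pair of points of $Y$ at distance at most $R$. A set {\em cuts} an edge if it contains exactly one of its ends.

We construct numbers $D_k$ independent of $Y$, sets $V_k\subset Y$, and successively coarser partitions $\sC_k$ of $Y$. Any two points of a member of $\sC_k$ will be joined by an $R$-chain inside that member, and $\sC_k$ will have mesh at most $D_k$. For $k\ge1$ we also require the following.
\begin{enumerate}
\item $V_k$ is a union of members of $\sC_{k-1}$, and its $R$-components have diameter at most $D_k$.
\item Every edge cut by $V_k$ lies in a member of $\sC_k$.
\item $Y\setminus V_k$ is covered by $n$ $k$-disjoint families of mesh at most $D_k$.
\end{enumerate}

Let $\sC_0$ be the partition into points, and let $D_0=0$. Given $\sC_{k-1}$, put $\tau=2D_{k-1}+R$. Apply the hypothesis with $S=k+2\tau+2$ to obtain $D$, $U$ and $W$. Put $D_k=D+2\tau+2$.

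Let $V_k$ be the union of the members of $\sC_{k-1}$ that contain a point at distance greater than $\tau$ from $W$. Then $V_k\subset U$, which gives (1). The $(\tau+1)$-neighborhoods of the sets covering $W$ give (3).

Obtain $\sC_k$ by merging members of $\sC_{k-1}$ along the edges cut by $V_k$, so that (2) holds. Consider a member of $\sC_{k-1}$ that takes part in a merger. All its points are within $2D_{k-1}+R=\tau$ of a point whose distance from $W$ exceeds $\tau$. So this member lies in $U$. Hence each new member of $\sC_k$ lies in an $R$-component of $U$, and $\sC_k$ has mesh at most $D_k$. This completes the construction.

By (1) and (2), an edge is cut by at most one of the sets $V_k$. Choose a base point $o$ in each $R$-component of $Y$. For $x$ in that component, only finitely many $V_k$ contain exactly one of $x$ and $o$. Let $\chi(x)$ be their number modulo $2$. The two ends of an edge have the same value of $\chi$ if and only if no $V_k$ cuts the edge.

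Let $\sY$ consist of the $R$-components of $\chi^{-1}(0)$ and $\chi^{-1}(1)$, for all $Y\in\sX$. Then $\sX$ is $R$-decomposable over $\sY$. For each $k$, such a component either lies in $V_k$ or misses $V_k$. By (1) and (3), in both cases it is covered by $n$ $k$-disjoint families of mesh at most $D_k$. Thus $\as\sY\le n-1$.
\end{proof}

\begin{thm}\label{omega}
If $\tr Y\le\omega$, then $Y$ has FDC.
\end{thm}

\begin{proof}
Let $R_1$ be the first challenge. By Proposition~\ref{criterion} and Lemma~\ref{laminar}, the defender can answer with a family of finite asymptotic dimension.

A family of asymptotic dimension at most $n$, where $n\ge1$, satisfies the hypothesis of Lemma~\ref{laminar} for this $n$ and every $R$. So the defender can lower the bound on the dimension in each later round. Once it reaches $0$, he answers the next challenge with a bounded family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
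Part (b) is Theorem~\ref{omega}. For part (a), choose the numbers $\Lambda_p$ as in Proposition~\ref{growth}. By Theorem~\ref{noFDC}, the graph $X$ has neither weak FDC nor FDC. By Theorems~\ref{C} and~\ref{omega}, $\tr X=\omega+1$. So $X$ has asymptotic property C, and hence sFDC~\cite[Section 3]{DZ}.
\end{proof}

Property C for $X$ rests on condition \eqref{separation}, which allows two graphs to be multiplied only when their scales are separated. A direct product of subgroups obeys no such restriction, so the construction does not carry over to groups in an obvious way.

\begin{question}
Is there a finitely generated group that has sFDC but not FDC?
\end{question}

\end{document}
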